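\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\tah}{\mathrm{th}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The traction double layer in domains with corners]{On the spectral radius of the traction double layer operator in planar domains with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mitrea and Tucker (J. Differential Equations 233: 181--198, 2007) used interval arithmetic to show that, on an infinite sector, the $L^2$ spectral radius of the traction double layer operator of plane elasticity is close to an explicit conjectured value. We prove that the conjectured value is exact, for all apertures and all Lam\'e moduli with positive elastic energy. The proof uses no machine computation. It follows that the spectral radius conjecture holds for this operator in $L^p$, $2\le p<\infty$, on every curvilinear polygon and every bounded convex planar domain.
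\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the convergence of Neumann's series for the Lam\'e system $\mu\Delta\mathbf u+(\lambda+\mu)\nabla\nabla\cdot\mathbf u=0$ in planar domains with corners. We assume $\mu>0$ and $\lambda+\mu>0$, and put
\[
c=\frac{\mu}{\lambda+2\mu}\in(0,1),\qquad v=1-c .
\]
The limiting value $c=0$, which corresponds to the Stokes system, is also allowed. Let $\Omega\subset\R^2$ be a Lipschitz domain with boundary $\Gamma$ and outward normal $\nu$. The \emph{traction double layer operator} acts on fields $\phi:\Gamma\to\C^2$ by
\begin{equation}\label{K}
K\phi(x)=\frac1\pi\,\mathrm{p.v.}\!\int_\Gamma
\frac{(\mathbf e\cdot\nu)\big[c\phi+2v(\mathbf e\cdot\phi)\mathbf e\big]
+c\big[(\mathbf e\cdot\phi)\nu-(\nu\cdot\phi)\mathbf e\big]}{|y-x|}\,ds(y),
\end{equation}
where $\mathbf e=(y-x)/|y-x|$ and $\phi,\nu$ are evaluated at $y$. It is normalized so that, for bounded $\Omega$, it fixes the rigid motions. The displacement and traction problems reduce to inverting $I\pm K$ and $I\pm K^*$, where $K^*$ is the transpose.

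The spectral radius conjecture (see \cite[Problem 3.2.12]{Ke}) asserts that operators of this kind have spectral radius less than one in $L^2$ once the trivial eigenspaces are removed, so that the inverses are given by Neumann series. For the Laplacian, Fabes, Sand and Seo \cite{FSS} proved the following.

\begin{theorem}
On the boundary of a bounded convex domain, the transposed harmonic double layer operator, normalized as above, has spectral radius less than one on the $L^2$ functions of mean zero.
\end{theorem}

The same is true for the Laplacian on curvilinear polygons, but Colbrook and Sadeghi \cite{CS} recently showed that it fails on general Lipschitz domains. For systems, polygons are already delicate. Mitrea and Tucker \cite{MT1} found symmetric, positive definite systems for which the conjecture fails on a polygon.

The Mellin calculus for elastic layer potentials on polygons goes back to Lewis \cite{L}; see also \cite{MOT}. Mitrea studied the spectral radius for the pseudo-stress and hydrostatic operators in \cite{M1}, and for the traction operator in \cite{M2}, where the conjecture is obtained in $L^p$ for sufficiently large $p$. We claim nothing new for $c=0$ on polygons. For $c>0$, Mitrea and Tucker \cite{MT2} gave a computer-aided proof that, in the range of parameters they examined, the $L^2$ spectral radius on a sector is within $10^{-2}$ of a conjectured value. Johnson \cite{J} reduced the error to $2.5\times10^{-3}$.

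We say that a bounded, simply connected Lipschitz domain \emph{has one-sided tangents} if the derivative of the arc length parametrization of $\Gamma$ has left and right limits everywhere. Curvilinear polygons with $C^1$ sides and no cusps have this property, and so do all bounded convex domains. Let $X^{p'}$ be the space of fields in $L^{p'}(\Gamma,\C^2)$ orthogonal to the rigid motions, taken modulo $\C\nu$ when $c=0$.

\begin{theorem}\label{bounded}
Suppose $\Omega$ has one-sided tangents, $0\le c<1$, $2\le p<\infty$ and $p'=p/(p-1)$. Then the essential spectral radius of $K$ on $L^p(\Gamma,\C^2)$ and the spectral radius of $K^*$ on $X^{p'}$ are both less than one.
\end{theorem}

This is a consequence of our main theorem, which establishes the conjectured formula.

\begin{theorem}\label{main}
Let $\Omega$ be an infinite sector of aperture $\theta\in(0,2\pi)$, let $0\le c<1$, and put $s=\sin(\theta/2)$, $k=|\cos(\theta/2)|$. Then the spectral radius of $K$ on $L^2(\Gamma,\C^2)$ equals
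\begin{equation}\label{R}
R=R(\theta)=vs^2k+\sqrt{v^2s^4k^2+(1-vs^2)^2}.
\end{equation}
For $2<p<\infty$, the spectral radius on $L^p(\Gamma,\C^2)$ is at most $R$.
\end{theorem}

Sections \ref{S2}--\ref{S4} contain the proof of Theorem \ref{main}. Theorem \ref{bounded} is derived from it in Section \ref{S5}, where we also find that the essential spectral radius on $L^2(\Gamma)$ is the maximum of $R$ over the interior angles of $\Omega$.

A few comments on \eqref{R} are in order. The number $R$ is the larger root of $w^2-T_0w-P_0$, where
\[
T_0=2vs^2k,\qquad P_0=(1-vs^2)^2=(c+vk^2)^2 .
\]
Evaluating this polynomial at $w=1$ and writing $m=1-k$, we get
\begin{equation}\label{gap}
(1-R)(1+R-T_0)=vs^2(2m-vs^2)=vs^2m(2c+vm).
\end{equation}
Since $R\ge T_0$, this shows that $0<1-R\le m^2$. The gap is small: for $c>0$ it is asymptotic to $cv\theta^4/32$ as $\theta\to0$, and it is below $2.5\times10^{-3}$ for every aperture under $36^\circ$. No approximation with a fixed error can therefore yield Theorem \ref{bounded}.

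There is a corresponding conjectured value in $L^p$ for $p>2$, which Johnson \cite{J} confirmed to within $10^{-2}$ for $p=4$ and $p=8$. For such $p$ we prove only the upper bound $R$, and we do not determine the exact value.

\section{Reduction to a quadratic equation}\label{S2}

Passing to the complementary sector changes the sign of $K$, so we may assume $0<\theta\le\pi$. Put $\delta=\pi-\theta$. Because $K$ commutes with dilations, a Mellin transform replaces it by a family of matrices. These are known \cite{L,M2}, but we derive them here in the form we need.

\subsection{}
Identify $\R^2$ with $\C$, write $y-x=re^{i\vartheta}$, and use the components $\phi_\pm=\phi_1\pm i\phi_2$. With $\Gamma$ positively oriented, \eqref{K} becomes
\[
(K\phi)_\pm=\frac1\pi\,\mathrm{p.v.}\!\int_\Gamma
\Big(\phi_\pm\,(d\vartheta\mp ic\,d\log r)+ve^{\pm2i\vartheta}\phi_\mp\,d\vartheta\Big).
\]
Let $\Omega=\{|\arg y|<\theta/2\}$. Reflection in the real axis commutes with $K$, so we can treat even and odd fields separately. For $\eps=\pm1$ and $0<\Re z<1$, consider
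\[
\phi_\pm(\rho e^{-i\theta/2})=\rho^{-z}a_\pm,\qquad
\phi_\pm(\rho e^{i\theta/2})=\eps\rho^{-z}a_\mp\qquad(\rho>0),
\]
and abbreviate
\[
A=z\sin\theta,\quad B=\sin\delta z,\quad C=\cos\delta z,\quad
D=\sin\pi z,\quad E=\cos\pi z .
\]

We evaluate $K\phi$ at $x=e^{-i\theta/2}$. On the lower ray $d\vartheta=0$, and $\mathrm{p.v.}\int_0^\infty\rho^{-z}(\rho-1)^{-1}d\rho=\pi E/D$. On the upper ray, which is oriented toward the vertex,
\[
d\log r+i\,d\vartheta=\frac{d\rho}{\rho+e^{i\delta}},\qquad
e^{2i\vartheta}d\vartheta=-\frac{e^{i\theta}\sin\theta\,d\rho}{(\rho+e^{-i\delta})^2}.
\]
Using $\int_0^\infty\rho^{-z}(\rho+b)^{-1}d\rho=\pi b^{-z}/D$ and its derivative in $b$, we find that $K$ acts on $(a_+,a_-)$ by the matrix
\[
\mathcal M_\eps(z)=\frac1D
\begin{pmatrix}
-icE-\eps vAe^{i\delta z}&\eps(B+icC)\\
\eps(B-icC)&icE-\eps vAe^{-i\delta z}
\end{pmatrix}.
\]
The eigenvalues of $-\eps\mathcal M_\eps(z)$ are the roots of $f(w)=w^2-Tw-P$, where
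\begin{equation}\label{TP}
T=\frac{2vAC}{D},\qquad
P=c^2+2cv\,\frac{B(B-\eps AE)}{D^2}+v^2\,\frac{B^2-A^2}{D^2}.
\end{equation}

\subsection{}
In the next two sections we show that, for both signs $\eps$,
\begin{equation}\label{claim}
\text{the roots of $f$ satisfy } |w|\le R\quad\text{when } z=\tfrac12+i\xi,\ \xi>0 .
\end{equation}
Let us check that this implies Theorem \ref{main}. By conjugation and continuity, \eqref{claim} extends to all real $\xi$. The functions $T$ and $P$ are even and holomorphic in $|\Re z|<1$, and the roots tend to $\pm c$ as $|\Im z|\to\infty$. The larger modulus of the roots is subharmonic \cite{V}. Hence it is at most $R$ throughout $|\Re z|\le\frac12$.

In the variable $\log\rho$, after multiplication by $\rho^{1/p}$, the operator $K$ on $L^p$ is the direct sum of the Fourier multipliers $\mathcal M_\eps(1/p+i\xi)$. If $p\ge2$ and $|w|>R$, then $(w-\mathcal M_\eps)^{-1}$ is bounded and its derivative in $\xi$ decays exponentially. By Mikhlin's theorem, $w-K$ is invertible.

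Finally, $T=T_0$ and $P=P_0$ at $z=\frac12$. So $R$ is an eigenvalue of $\mathcal M_{-1}(\frac12)$, and it lies in the spectrum of $K$ on $L^2$.

\subsection{}
From now on $z=\frac12+i\xi$ with $\xi>0$. We write $\ch_\alpha$, $\sh_\alpha$, $\tah_\alpha$ for $\cosh\alpha\xi$, $\sinh\alpha\xi$, $\tanh\alpha\xi$. Then
\begin{gather*}
A=sk(1+2i\xi),\qquad B=k\,\ch_\delta+is\,\sh_\delta,\qquad C=s\,\ch_\delta-ik\,\sh_\delta,\\
D=\ch_\pi,\qquad E=-i\,\sh_\pi .
\end{gather*}

\section{Maximization in frequency for obtuse angles}\label{S3}

Let $\pi/2\le\theta\le\pi$, so that $\delta\le\pi/2$ and $k=\sin(\delta/2)\le s$. We show that $|T|\le T_0$ and $|P|\le P_0$. A root of $f$ then satisfies $|w|^2\le T_0|w|+P_0$, which gives \eqref{claim}.

Note that $1+4\xi^2\le D$. For $0<x\le\pi/2$, the quotient $\sh_x/\sin(x/2)$ increases with $x$, and so
\[
|\sin xz|^2=\sin^2(x/2)+\sh_x^2\le\sin^2(x/2)\,(1+2\,\sh_{\pi/2}^2)=D\sin^2(x/2).
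\]
Consequently
\[
|A|^2\le s^2k^2D,\qquad |B|^2\le k^2D,\qquad |C|^2=s^2+\sh_\delta^2\le s^2D,
\]
and $|T|\le T_0$. Next we use
\[
B-A=(1-z^2)\int_0^\delta\sin(xz)\sin(\delta-x)\,dx,\qquad |1-z^2|\le\tfrac34D .
\]
Comparing with the same formula at $z=\frac12$ gives $|B-A|\le k(1-s)D^{3/2}$. Since $|B+A|\le k(1+s)D^{1/2}$, we obtain $|B^2-A^2|\le k^4D^2$.

For the middle term of $P$, we have $\Re(AE\bar B)=sk\,\sh_\pi\,(2\xi k\,\ch_\delta-s\,\sh_\delta)$. Differentiation in $\delta$ shows that
\[
2\xi k\,\ch_\delta-s\,\sh_\delta=\frac{1+4\xi^2}{2}\int_0^\delta\sin(x/2)\,\sh_x\,dx .
\]
Because $\sh_x\le x\,\sh_\pi/\pi$ and $\delta^2\le\pi^2k^2/2$, this lies between $0$ and $\frac12k^3D\,\sh_\pi$. Therefore
\[
|B\pm AE|^2\le k^2D+s^2k^2D\,\sh_\pi^2+k^4D\,\sh_\pi^2=k^2D^3 .
\]
Inserting these bounds in \eqref{TP} gives $|P|\le c^2+2cvk^2+v^2k^4=P_0$.

\section{Maximization in frequency for acute angles}\label{S4}

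Let $0<\theta<\pi/2$. For narrow sectors $|T|$ can exceed $T_0$, and we must keep track of phases. Put
\[
G=f(R),\qquad U=2R(2R-T)-3G=R^2+RT+3P .
\]
We will prove that for every $\xi>0$,
\begin{equation}\label{two}
|T-R/2|\le R/2\qquad\text{and}\qquad\Re(U\bar G)>0 .
\end{equation}
These inequalities exclude a root $w$ with $|w|=R$. Indeed, the other root $w'=T-w$ would satisfy $|w'-R/2|\ge R/2$. As $G\ne0$, it would follow that
\[
\Re\frac{R(2R-T)}{G}=\Re\frac R{R-w}+\Re\frac R{R-w'}\le\frac12+1,
\]
that is, $\Re(U/G)\le0$. The roots depend continuously on $\xi$ and tend to $\pm c$ as $\xi\to\infty$, and we will see that $c<R$. So \eqref{two} implies \eqref{claim}.

\subsection{}
We first collect some elementary facts. Set
\[
q=\frac sk,\quad t=\xi\sin\theta,\quad g=\tah_\theta,\quad h=\tah_\delta,\quad
u=\frac{\ch_\delta}{D},\quad y=ku .
\]
Then $A=sk+it$, and
\[
\frac BD=y(1+iqh),\qquad \frac1u=\ch_\theta\,(1+gh),\qquad \tah_\pi=\frac{g+h}{1+gh}.
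\]
Convexity of $\sin^2(\theta/2)$ on $[0,\pi/2]$ gives $s^2\le\theta/\pi$. Together with the concavity of $\tanh$, this yields
\begin{equation}\label{elem}
k^2\ge\frac\delta\pi,\qquad q^2\le\frac\theta\delta\le\frac gh,\qquad t\ge s^2h .
\end{equation}
For the last inequality, note that $s^2h\le\frac12q\delta t$ and $(q\delta)^2\le\theta\delta<4$. We also use the classical inequalities of Cusa and Huygens,
\begin{equation}\label{CH}
2s\le\theta(1-m/3),\qquad 2\,\sh_\theta+g\ge3\theta\xi .
\end{equation}

By \eqref{gap}, $1-R<\min(m^2,vm)$. Hence $1+R-T_0\ge2-vm-vk\ge2c+vm$, and a second use of \eqref{gap} gives $1-R\le vs^2m$. Since $m<1-1/\sqrt2<1/3$, we conclude that
\begin{equation}\label{Rb}
\begin{gathered}
R>0.914,\qquad R^2\ge k,\qquad R\theta\ge2s,\\
R-c>vk,\qquad (1-R)T_0\le v^2s^2mk .
\end{gathered}
\end{equation}

\subsection{}
The first inequality in \eqref{two} says that $|T|^2\le R\Re T$. Since $2vs\le R\theta$, it is enough to prove
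\begin{equation}\label{Tin}
\theta k(1+4\xi^2)(s^2+\sh_\delta^2)\le sD\,\ch_\delta+2\xi kD\,\sh_\delta .
\end{equation}
Let $\tau=2\theta/\pi$ and $x=\theta\xi$. From $D\ge\ch_\delta(1+x^2/2+hx)$ we get
\[
D-2x\,\sh_\delta\ge\ch_\delta\Big(1-\frac{h^2}2\Big)
=\frac12\Big(\ch_\delta+\frac1{\ch_\delta}\Big)\ge\tau^2+\frac{1-\tau^4}{2}\,\ch_\delta .
\]
Now $\delta\tau^2\ge2\theta s^2$ and $\delta\xi\le\sh_\delta\le\delta\xi\,\ch_\delta$, so
\[
2\xi kD\,\sh_\delta\ge4\theta k\xi^2(s^2+\sh_\delta^2)+\frac k\delta(1-\tau^4)\,\sh_\delta^2 .
\]
Also $D\,\ch_\delta=\ch_\theta+\sh_\pi\sh_\delta\ge1+(\pi/\delta)\sh_\delta^2$. As $\theta ks\le1$, inequality \eqref{Tin} reduces to $\theta\delta\le\pi q+1-\tau^4$. This holds because $q\ge\theta/2$ and
\[
\theta\delta-\frac{\pi\theta}2=\frac{\pi^2}4\tau(1-\tau)\le3\tau(1-\tau)\le1-\tau^3 .
\]

\subsection{}\label{Usec}
To prove the second inequality in \eqref{two}, we compare the arguments of $U$ and $G$ with a common angle. Define
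\[
\kappa=0\ \text{ if }\eps=-1,\qquad
\kappa=\frac56\cdot\frac{2c}{2c+v(1-y)}\cdot\frac gq\ \text{ if }\eps=1,
\]
and let $\psi=\arctan(qh)+\arctan\kappa$. Since $qh\kappa<1$, we have $0<\psi<\pi/2$. In this subsection we show that
\begin{equation}\label{argU}
-\pi/2<\arg U\le\psi .
\end{equation}
It suffices to show that $V=UD/B$ satisfies $\Re V>0$ and $\Im V\le\kappa\Re V$.

Using $v+c=1$, we write $V=v^2V_0+2cvV_1+c^2V_2$, where $V_2=(R^2+3)D/B$ and
\begin{align*}
V_0&=R^2\frac DB+3\frac BD+2R\frac{AC}B-3\frac{A^2}{BD},\\
V_1&=R^2\frac DB+3\frac BD+R\frac{AC}B-3\eps\frac{AE}D .
\end{align*}
Put
\[
j=\frac1{k^2+s^2h^2}\ge1,\qquad Z=\frac{jk}u,\qquad
\sigma=\frac{t(1-h^2)}h=\frac{2t}{\sh_{2\delta}}\in(0,1).
\]
By \eqref{elem}, $1+q^2h^2\le1/u$. Hence $jk^2\ge u$, $Z\ge1/k$ and $R^2Z\ge1$. Direct computation gives
\begin{gather*}
\frac DB=Z(1-iqh),\qquad \frac{AE}D=\tah_\pi\,(t-isk),\\
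\frac{AC}B=j\big[s^2k^2(1-h^2)+th-iskh(1-\sigma)\big],\\
\frac{A^2}{BD}=ju(1-h^2)\big[k(s^2k^2-t^2+2s^2th)+is(2k^2t+t^2h-s^2k^2h)\big].
\end{gather*}
From $t\ge s^2h$ and $2s^2th-t^2\le s^4h^2$ we deduce
\[
\Re\frac{AC}B\ge\max(s^2,th),\qquad
\Re\frac{A^2}{BD}\le s^2y(1-h^2),\qquad \Im\frac{A^2}{BD}\ge qhy\sigma .
\]

We begin with the real parts. We have $\Re V_2\ge4$. Since $Zy/j=k^2$,
\[
\Re V_0\ge R^2Z+\frac{3y}j+2Rs^2\ge R(2\sqrt3\,k+2s^2)\ge R(\sqrt6+1)>3.15 .
\]
For $V_1$, concavity of $\tanh$ gives $\log(1/u)\ge\frac12\theta\xi(\tah_\pi+h)$. Thus
\[
t(\tah_\pi+h)\le2k\log\frac1u\le\frac{2Z}e,\qquad
t(\tah_\pi-h)=\frac{t\,\sh_\theta}{D\,\ch_\delta}\le\frac\xi D\le\frac1{\pi\sqrt2}.
\]
It follows that, for either sign $\eps$,
\begin{align*}
\Re V_1&\ge R^2Z+3y-\frac{3-R}2\,t(\tah_\pi+h)-\frac{3+R}2\,t(\tah_\pi-h)\\
&\ge\Big(R^2-\frac{3-R}e\Big)Z+3y-\frac{\sqrt2}\pi\ \ge\ 3y-0.4 .
\end{align*}
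Let $F=\max(5y,\frac32)$. These three bounds imply
\begin{equation}\label{ReV}
\Re V>\tfrac65F\,\big(2cv+v^2(1-y)\big).
\end{equation}
To see this, regard the difference of the two sides as a quadratic form in $(v,c)$. It is positive provided that
\[
4\big(3.15-1.2F(1-y)\big)>(1.2F-3y+0.4)^2 .
\]
For $y\le0.3$ this reads $5.4+7.2y>(2.2-3y)^2$, which is true. For $y\ge0.3$ it reads $15y^2-26.4y+12.44>0$, and the discriminant is negative.

We turn to the imaginary parts. Since $Rjk^2\ge y$,
\begin{align*}
\Im V_0&\le qh\big[-1+(1-\sigma)(3y-2Rjk^2)\big]\le-qh(1-y),\\
\Im V_1&\le qh(3y-1)+3\eps sk\,\tah_\pi,\qquad \Im V_2\le-4qh .
\end{align*}
If $\eps=-1$, then $\Im V\le0$, because $qhy=s\,\sh_\delta/D\le sk\,\tah_\pi$ by \eqref{elem}. If $\eps=1$, we use $v^2(1-y)+4c^2\ge4cv(1-y)$ and $\tah_\pi\le g+h$ to get
\begin{align*}
\Im V&\le2cvq\big[(5y-3)h+3k^2(g+h)\big]\\
&=\frac{2cv}q\big[5y\,q^2h+3s^2(g-q^2h)\big]\le2cvF\,\frac gq .
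\end{align*}
By \eqref{ReV}, the last expression is at most $\kappa\Re V$. This proves \eqref{argU}.

\subsection{}
It remains to show that $G\ne0$ and
\begin{equation}\label{argG}
\psi-\pi/2<\arg G\le0 .
\end{equation}
Together with \eqref{argU}, this gives $\Re(U\bar G)>0$. Introduce
\[
S_1=\sin\theta z=s\,\ch_\theta+ik\,\sh_\theta,\qquad
S_2=\sin(\pi+\delta)z=s\,\ch_{\pi+\delta}-ik\,\sh_{\pi+\delta}.
\]
Since $S_1=DC-EB$, $S_2=DC+EB$ and $S_1S_2=D^2-B^2$, we have the identity
\begin{equation}\label{fac}
D^2f(w)=\big((w+\eps c)S_1-vA\big)\big((w-\eps c)S_2-vA\big)-(1-w^2)B^2 .
\end{equation}

Take $w=R$. Both factors have positive real part, because $R-c>vk$. From $g/q\le2\xi$ we see that $\arg S_2<\arg S_1\le\arg A$, so subtracting $vA$ does not increase the argument of either factor. The argument of their product therefore lies between $-\pi$ and $\arg S_1+\arg S_2\le0$. As $\Im B^2\ge0$, we conclude that $\Im G\le0$.

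Let $\omega=(1-i\kappa)(1-iqh)$, which has argument $-\psi$. Then \eqref{argG} will follow from $\Re(\omega G)>0$. Since $G=f(1)-(1-R)(1+R-T)$, it is enough to prove
\begin{equation}\label{sand}
(1-R)\Re\big[\omega(1+R-T)\big]\ \le\ vs^2m\,(2c+vm+vkh^2)\ <\ \Re\big[\omega f(1)\big].
\end{equation}

\subsection{}
For the first inequality in \eqref{sand}, we compute
\[
(1-iqh)T=T_0u\Big(1-h^2+\frac{2\xi h}{sk}\Big)-2ivy(1-\sigma)qh .
\]
From $D-\ch_\delta\le\theta\xi\,\sh_{2\delta}$ we get $(1/u-1)(1-h^2)\le2\theta\xi h\le2\xi h/(sk)$. So the real part above is at least $T_0(1-h^2)$. Moreover $(1-iqh)(1+R-T)$ has negative imaginary part, because $1+R>2y$. Multiplying it by $1-i\kappa$ cannot increase its real part. Hence
\[
\Re\big[\omega(1+R-T)\big]\le1+R-T_0+T_0h^2,
\]
and the first inequality follows from \eqref{gap} and \eqref{Rb}.

\subsection{}
For the second inequality we estimate the factors of \eqref{fac} at $w=1$. Write
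\[
S_1=s\,\ch_\theta\Big(1+\frac{ig}q\Big),\qquad S_1-A=sm\,\ch_\theta\,(\alpha+i\beta),
\]
so that $m\,\ch_\theta\,\alpha=\ch_\theta-k$ and $qm\,\ch_\theta\,\beta=\sh_\theta-2s\xi$. Then
\begin{equation}\label{ab}
\alpha\ge1+gh,\qquad m\alpha\le1-y,\qquad \beta\ge\frac g{3q}\,\alpha .
\end{equation}
Indeed, $\alpha-1=(k/m)(1-\sqrt{1-g^2})\ge kg^2/(2m)\ge g^2/q^2\ge gh$. The second bound is $u\le1/\ch_\theta$. The third is the sum of
\[
\sh_\theta-\theta\xi\ge\tfrac13g(\ch_\theta-1)\qquad\text{and}\qquad(\theta-2s)\xi\ge\tfrac13mg,
\]
both of which come from \eqref{CH}.

Next, the addition formulas give
\[
(1-iqh)S_2=sD\,\ch_\delta\,(1-h^2-iM),\qquad M=\frac{h+\tah_\pi}q+qh(1+h\,\tah_\pi).
\]
Similarly,
\[
(1-iqh)(S_2-A)=sD\,\ch_\delta\,(X-iY),\qquad X\ge m(1-h^2),\quad Y\ge M .
\]
The bound on $Y$ is the inequality $t\ge s^2h$. The bound on $X$ holds because the real part of the left side is
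\[
s\big[\ch_\theta-k+h(\sh_\theta-2s\xi)\big]\ge sm\,\ch_\theta\,\alpha\ge\frac{sm}u=smD\,\ch_\delta(1-h^2).
\]
Put $\Sigma=gM/q$. Using $g/q^2\ge h$ and $\tah_\pi(1+gh)=g+h$, we find
\[
\Sigma\ge h^2+gh(2+q^{-2})=h^2+gh(1+s^{-2}).
\]
Furthermore $(g/h)(1+s^{-2})\ge(\theta+4/\theta)/\delta>2$, since $3\theta+4/\theta\ge4\sqrt3>2\pi$. Therefore
\begin{equation}\label{Sig}
\Sigma>3h^2\qquad\text{and}\qquad\Sigma\ge2(h^2+gh).
\end{equation}

We now multiply the factors, noting that $\ch_\theta\,\ch_\delta/D=1/(1+gh)$. If $\eps=-1$, then $D^2f(1)=v(S_1-A)\big(v(S_2-A)+2cS_2\big)$, and
\[
\Re\big[\omega f(1)\big]=vs^2m\left[v\,\frac{\alpha X+\beta Y}{1+gh}
+2c\,\frac{\alpha(1-h^2)+\beta M}{1+gh}\right].
\]
If $\eps=1$, then $D^2f(1)=v\big(v(S_1-A)+2cS_1\big)(S_2-A)$. By \eqref{ab} and the definition of $\kappa$, we have $\kappa(vm\alpha+2c)\le\frac56\cdot2cg/q$. So the number
\[
(1-i\kappa)\,\frac{v(S_1-A)+2cS_1}{s\,\ch_\theta}
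\]
has real part at least $vm\alpha+2c$ and imaginary part at least $vm\beta+2cg/(6q)$. Thus
\[
\Re\big[\omega f(1)\big]\ge vs^2m\left[v\,\frac{\alpha X+\beta Y}{1+gh}
+2c\,\frac{1-h^2+\Sigma/(6m)}{1+gh}\right].
\]
In both cases the fraction multiplying $2c$ is at least $1$, by \eqref{ab}, \eqref{Sig} and $m<1/3$. The fraction multiplying $v$ is at least $m(1-h^2)+\Sigma/3>m+kh^2$. This proves \eqref{sand}, and with it Theorem \ref{main}.

\section{Proof of Theorem \ref{bounded}}\label{S5}

We pass from sectors to bounded domains by the usual local principle for singular integral operators, followed by an energy argument. Let $\theta(x)$ be the interior angle at $x\in\Gamma$. For each $\eta>0$, only finitely many points have $|\theta(x)-\pi|>\eta$. Hence
\[
R_\Gamma=\max_{x\in\Gamma}R(\theta(x))
\]
exists, and $R_\Gamma<1$.

We need the following theorem \cite{CMM,CDM}. If $\Phi\in C_c^\infty(\R^N)$ and $a:\R\to\R^N$ is Lipschitz, then the principal value operator with kernel
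\[
\frac1{\tau-\tau'}\,\Phi\Big(\frac{a(\tau)-a(\tau')}{\tau-\tau'}\Big)
\]
is bounded on $L^p(\R)$, $1<p<\infty$, with a bound depending only on $\Phi$, $p$ and an upper bound for $\|a'\|_\infty$. By adding a component to $a$, we see that an extra factor $(b(\tau)-b(\tau'))/(\tau-\tau')$ gives an operator of norm $O(\|b'\|_\infty)$.

For a bi-Lipschitz curve $\gamma:\R\to\R^2$, let $K_\gamma$ be the operator \eqref{K} written in the parameter. Its entries are sums of the above operators, with $a=\gamma$, composed with multiplication by components of $\gamma'$. The mean value formula for $\Phi$ shows that $K_\gamma$ depends continuously, in operator norm, on $\gamma'\in L^\infty$.

Fix $w$ with $|w|>R_\Gamma$, and fix $x\in\Gamma$. Let $\gamma_0$ parametrize by arc length the boundary of the tangent sector at $x$. Let $\gamma_\ell$ agree on $[-\ell,\ell]$ with the arc length parametrization of $\Gamma$ centered at $x$, and let $\gamma_\ell'=\gamma_0'$ elsewhere. Then $\gamma_\ell'\to\gamma_0'$ in $L^\infty$ as $\ell\to0$. By Theorem \ref{main}, $w-K_{\gamma_\ell}$ is invertible on $L^p$ for small $\ell$.

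Cover $\Gamma$ by finitely many of the arcs so obtained, and call the corresponding operators $K_i$. Choose Lipschitz functions $\chi_i$ supported in these arcs with $\sum\chi_i^2=1$. The commutators of $\chi_i$ with $K$ and with $K_i$ are compact. Therefore $\sum\chi_i(w-K_i)^{-1}\chi_i$ is a two-sided inverse of $w-K$ modulo compact operators. Thus $w-K$ is Fredholm for $|w|>R_\Gamma$. Its index is zero, since it is invertible for large $|w|$. In particular, the essential spectral radius is at most $R_\Gamma$.

For $p=2$ equality holds. Choose $x$ with $R(\theta(x))=R_\Gamma$. This number lies on the boundary of the spectrum of $K_{\gamma_0}$, so it has normalized approximate eigenfunctions of compact support. When these are dilated toward the vertex, they tend weakly to zero and become approximate eigenfunctions of $K$. So $R_\Gamma-K$ is not Fredholm.

It remains to locate the eigenvalues of $K^*$. For $\phi\in L^{p'}(\Gamma)\subset H^{-1/2}(\Gamma)$, the single layer potential $\mathbf u$ of $\phi$ belongs to $H^1_{\rm loc}(\R^2)$. Its tractions from inside and outside are $\frac12(I-K^*)\phi$ and $-\frac12(I+K^*)\phi$, respectively (see \cite{DKV,MW}). Since $K$ fixes the rigid motions, $K^*$ preserves their annihilator. When $c=0$ we also have $K^*\nu=-\nu$. Hence $K^*$ acts on $X^{p'}$, and $w-K^*$ is Fredholm of index zero there for $|w|\ge1$.

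Suppose $\phi$ is a nonzero element of $X^{p'}$ with $K^*\phi=w\phi$. Since $\int_\Gamma\phi=0$, we have $\mathbf u=O(|x|^{-1})$ at infinity, and the stress is $O(|x|^{-2})$. By Green's formula, the elastic energies of $\mathbf u$ inside and outside $\Omega$ are
\[
\mathcal E_{\rm in}=\frac{1-w}2\int_\Gamma\phi\cdot\bar{\mathbf u},\qquad
\mathcal E_{\rm out}=\frac{1+w}2\int_\Gamma\phi\cdot\bar{\mathbf u}.
\]
When $c=0$, multiples of $\nu$ do not contribute, because $\mathbf u$ is divergence free.

If $\int_\Gamma\phi\cdot\bar{\mathbf u}=0$, both energies vanish and $\mathbf u=0$. The jump of the traction then shows that $\phi=0$ in $X^{p'}$, contrary to assumption. So the integral is nonzero, and the trace of $\mathbf u$ is not a rigid motion. Both energies are therefore positive, and
\[
w=\frac{\mathcal E_{\rm out}-\mathcal E_{\rm in}}{\mathcal E_{\rm out}+\mathcal E_{\rm in}}\in(-1,1).
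\]
It follows that $w-K^*$ is invertible on $X^{p'}$ for all $|w|\ge1$. Since the spectrum is compact, Theorem \ref{bounded} is proved.

\end{document}
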